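\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\ind}{\mathrm{ind}}

\title{$K$-theory of rank one reductive $p$-adic groups\\ via a Toeplitz algebra with graded corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
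We give a short proof of T\"onies' colimit formula for the $K$-theory spectrum of a reductive $p$-adic group of rank one with regular coefficients. The main step applies one localization sequence twice to an explicit algebra attached to the tree. The proof works for locally profinite groups, and the formula for principal series Bernstein blocks of split groups then follows from the two special cases $F^\times$ and $S_3*_{C_3}S_3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Smooth representations}

Let $G$ be a locally profinite group, for example the group of points of a reductive group over a non-archimedean local field $F$. Let $R$ be a ring containing $\Q$. We write $\Rep(G)$ for the category of smooth representations of $G$ on $R$-modules, and $K(G)$ for the non-connective $K$-theory of the compact objects in its derived category. We call $R$ \emph{regular} if it is Noetherian and every finitely generated module has finite projective dimension.

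For reductive $G$ and regular $R$, the Farrell--Jones conjecture predicts that compact induction identifies $K(G)$ with the colimit of the spectra $K(U)$ over the orbits $G/U$ with $U$ compact open. This colimit can be read off from the extended Bruhat--Tits building. When the building is a tree, the prediction becomes the following formula, which T\"onies \cite{T} proved for reductive groups.

\begin{theorem}[see Section \ref{sec:formula}]\label{A}
Let $R\supseteq\Q$ be regular. Let a locally profinite group $G$ act on a tree $X$ without inversion, transitively on edges, and with compact open stabilizers. Let $e$ be an edge with vertices $v_0,v_1$.
\begin{enumerate}
\item If there is one orbit of vertices and $gv_1=v_0$, then induction gives a cofibre sequence
\[
K(G_e)\xrightarrow{\ \ind_0-\ind_1^g\ }K(G_{v_0})\longrightarrow K(G).
\]
Here $\ind_i$ is induction to $G_{v_i}$, and the superscript denotes conjugation by $g$.
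\item If there are two orbits of vertices, then induction gives a pushout square
\[
\begin{tikzcd}
K(G_e)\ar[r]\ar[d]&K(G_{v_0})\ar[d]\\
K(G_{v_1})\ar[r]&K(G).
\end{tikzcd}
\]
\end{enumerate}
In both cases $K(G)$ is connective.
\end{theorem}

The proof in \cite{T} follows Waldhausen \cite{Wal}. It presents the derived category of $G$ as a quotient of an $\infty$-category of Mayer--Vietoris resolutions. The kernel is then computed with a $t$-structure, a filtration by half-trees and the theorem of the heart. For pushouts of unital rings, Land--Tamme \cite{LT} and Burklund--Levy \cite{BuL} have reproved and extended Waldhausen's results. They too remove the error term by constructing a $t$-structure and applying the theorem of the heart. Bartels and L\"uck \cite{BL23} treat all ranks by controlled algebra, for uniformly regular coefficients.

Our proof has no such kernel to analyse. We form the universal linear category $\T$ in which every edge $e$ splits as $v\oplus h$ for each of its two half-edges $h=(v,e)$. Its full subcategories on the vertices and on the half-edges are both graded by path length, so homotopy $K$-theory sees only their objects. Killing the vertices leaves the edges, and killing the half-edges leaves a single isomorphism class. The first observation computes the homotopy $K$-theory of $\T$, and the second then gives the formula in homotopy $K$-theory. Regularity is used only at the end, for the classical homotopy invariance of $K$-theory.

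Several ideas here are borrowed. Computing the $K$-theory of a tree action from a Toeplitz extension is Pimsner's method \cite{Pim}. The use of universal algebras and gradings to produce homotopies comes from work of Cuntz and Weibel, see \cite{CT,Wei}. For discrete groups, the formula in homotopy $K$-theory was deduced from Waldhausen's theorem by Bartels and L\"uck \cite{BL06}. The closest argument to ours is that of Nico \cite{Nico}, also for discrete groups. He uses Pimsner's extension and identifies its middle term by means of quasi-homomorphisms and the Julg--Valette operator; see \cite{BD} for a related splitting result. Our algebra $\T$ makes that step unnecessary. To our knowledge, this use of its two graded corners is new.

\subsection{Bernstein blocks and types}

Let $R=\C$ and let $G$ be connected, split and of rank one, so that $G$ is $F^\times$, $\mathrm{SL}_2(F)$ or $\mathrm{PGL}_2(F)$. Let $T^0$ be the maximal compact subgroup of the diagonal torus $T$. Roche \cite{Ro} attaches to each smooth character $\chi$ of $T^0$ a type $(J_\chi,\rho_\chi)$ for a principal series block. As in \cite{T}, we work under Roche's hypothesis on the residual characteristic. Write $K(G,\rho_\chi)$ for the $K$-theory of the block. The type also determines spectra $K(G_x,\rho_\chi)$ for the stabilizers, whose definition we recall in Section \ref{sec:types}. The second main result of \cite{T} is as follows.

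\begin{theorem}[see Section \ref{sec:block}]\label{B}
Let $X$ be the Bruhat--Tits tree of $G$, subdivided in the case of $\mathrm{PGL}_2(F)$. Both parts of Theorem \ref{A} remain true when $K(-)$ is replaced by $K(-,\rho_\chi)$. In particular, $K(G,\rho_\chi)$ is connective.
\end{theorem}

In \cite{T} this requires a relative theory of resolutions and a second filtration. We obtain it as a direct summand of a special case of Theorem \ref{A}, which for us includes discrete groups.

\subsection{Structure of the paper}

Section 2 introduces equivariant algebras, proves two formal lemmas about their $K$-theory and constructs $\T$. Section 3 proves Theorem \ref{A}. The external inputs there are the localization theorem, Quillen's resolution and d\'evissage theorems, the fundamental theorem of $K$-theory, the diamond lemma and standard facts on regular rings. Section 4 recalls Roche's results and deduces Theorem \ref{B}. No result of \cite{T} is used.

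\section{Equivariant algebras}

In this section $G$ is locally profinite and $R\supseteq\Q$ is arbitrary. All $G$-sets have open stabilizers.

\subsection{Representations}

By averaging, the representations $R[G/U]$ with $U$ compact open are projective, and they generate $\Rep(G)$. The compact objects of the derived category are therefore the bounded complexes in the category $\Proj(G)$ of finitely generated projectives. We call them \emph{perfect}.

\begin{definition}
A \emph{$G$-algebra} on a $G$-set $Z$ is a possibly non-unital $\Q$-algebra $A$ with a smooth action of $G$ by automorphisms and with orthogonal idempotents $(1_z)_{z\in Z}$, such that $g1_z=1_{gz}$ and $A=\bigoplus_{y,z}1_yA1_z$.

An object of $\Rep(G,A)$ is an object $M\in\Rep(G)$ with an $R$-linear left action of $A$ such that $M=\bigoplus_z1_zM$ and $g(am)=(ga)(gm)$.
\end{definition}

The simplest example is $\Q Z=\bigoplus_z\Q1_z$. Its representations are the equivariantly $Z$-graded ones, so
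\[
\Rep(G,\Q Z)\simeq\prod_{[z]\in Z/G}\Rep(G_z).
\]
We abbreviate $\otimes_{\Q Z}$ to $\otimes_Z$. This tensor product is exact, since it is a direct sum of tensor products over $\Q$.

For general $A$, the functor $A\otimes_Z-$ is left adjoint to restriction, which is exact, faithful and preserves sums. Thus the objects $A\otimes_ZV$, with $V$ finitely generated projective, are finitely generated projective generators of $\Rep(G,A)$. Let $D(G,A)$ be the derived category and $\Perf(G,A)$ the thick subcategory they generate. Put
\[
K^G(A)=K(\Perf(G,A)),\qquad K^G(Z)=K^G(\Q Z)\simeq\bigoplus_{[z]\in Z/G}K(G_z).
\]
An equivariant homomorphism $A\to B$ preserving the idempotents $1_z$ induces a map on $K^G$ by base change. Here $B$ may live on a larger $G$-set.

A $G$-map $\pi\colon Z\to Z'$ induces a functor $\pi_*$, which keeps the representation and coarsens its grading. In terms of stabilizers, $\pi_*$ is compact induction. In particular $K^G(Z)\to K^G(*)=K(G)$ is the sum of the induction maps.

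\begin{example}\label{morita}
For surjective $\pi$, let $M_\pi$ be the $G$-algebra on $Z$ with a basis of matrix units indexed by the pairs $(y,z)$ with $\pi y=\pi z$. Identifying $1_yM$ with $1_zM$ along these units gives an equivalence $\Rep(G,M_\pi)\simeq\Rep(G,\Q Z')$. It turns base change along $\Q Z\to M_\pi$ into $\pi_*$.
\end{example}

\subsection{Gradings and corners}

Let $\Delta^n=\Q[t_0,\dots,t_n]/(\sum t_i-1)$. Following Weibel \cite{Wei}, we define homotopy $K$-theory as the geometric realization
\[
KH^G(A)=\bigl|K^G(A\otimes\Delta^\bullet)\bigr|,\qquad KH(G)=KH^G(*).
\]
Tensoring $A$ with $\Delta^n$ has the same effect on $\Rep(G,A)$ as tensoring $R$ with it.

\begin{lemma}\label{graded}
Suppose that $A=\bigoplus_{n\ge0}A_n$ is a $G$-invariant grading with $A_0=\Q Z$. Then $KH^G(Z)\to KH^G(A)$ is an equivalence.
\end{lemma}

\begin{proof}
The evaluations $A[t]\to A$ at $0$ and $1$ induce homotopic maps on $KH^G$. Indeed, a simplicial homotopy assigns to $\sigma\colon[n]\to[1]$ the substitution $t\mapsto\sum_{\sigma(i)=1}t_i$. The homomorphism $A\to A[t]$ sending $a\in A_n$ to $at^n$ evaluates to the identity at $1$ and to the projection onto $A_0$ at $0$. So this projection induces a homotopy inverse.
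\end{proof}

For an invariant subset $Y\subseteq Z$, let $A_Y=\bigoplus_{y,y'\in Y}1_yA1_{y'}$ be the \emph{corner} of $A$ at $Y$. Let $I_Y$ be the ideal generated by the $1_y$ with $y\in Y$. The next lemma is the usual localization sequence of a projective idempotent ideal.

\begin{lemma}\label{loc}
Suppose there is an invariant $\Q Z$-sub-bimodule $L\subseteq\bigoplus_{y\in Y}1_yA$ such that multiplication $A\otimes_YL\to I_Y$ is bijective. Then
\[
K^G(A_Y)\longrightarrow K^G(A)\longrightarrow K^G(A/I_Y)
\]
is a cofibre sequence, and likewise for $KH^G$.
\end{lemma}

\begin{proof}
For $V,V'\in\Rep(G,\Q Y)$, adjunction gives
\[
\Hom(A\otimes_YV,A\otimes_YV')=\Hom(V,A_Y\otimes_YV')=\Hom(A_Y\otimes_YV,A_Y\otimes_YV').
\]
Hence $\Perf(G,A_Y)\to\Perf(G,A)$ is fully faithful. Let $D_Y$ be the localizing subcategory of $D=D(G,A)$ generated by its image. By Neeman's theorem \cite[Theorem 2.1]{Nee}, the Verdier quotient $\Perf(G,A)/\Perf(G,A_Y)$ embeds fully faithfully in $D/D_Y$.

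The functor $A\otimes_Y-$ is exact and preserves sums, so it sends all of $\Rep(G,\Q Y)$ into $D_Y$. For a projective generator $P=A\otimes_ZV$ we therefore have
\[
I_YP=A\otimes_Y(L\otimes_ZV)\in D_Y.
\]
The quotient $P/I_YP$ is killed by every $1_y$, so it is right orthogonal to $D_Y$. If $P'$ is a second projective generator, it follows that
\[
\map_{D/D_Y}(P',P)\simeq\map_D(P',P/I_YP)\simeq\Hom(P'/I_YP',P/I_YP).
\]
Thus base change embeds the Verdier quotient fully faithfully in $\Perf(G,A/I_Y)$, and its image contains the generators. Non-connective $K$-theory sends such a sequence of categories to a cofibre sequence \cite{BGT}. For $KH^G$, apply this with coefficients $R\otimes\Delta^\bullet$ and realize.
\end{proof}

\subsection{The Toeplitz algebra of a tree}

Let $G$ act on a tree $X$ with vertex set $X_0$ and edge set $X_1$. A \emph{half-edge} is a pair $h=(v,e)$ with $v$ a vertex of $e$. Let $H$ be the set of half-edges, with its projections $\nu\colon H\to X_0$ and $\epsilon\colon H\to X_1$.

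\begin{definition}
Form the quiver on $Z=X_0\sqcup X_1\sqcup H$ that has, for each half-edge $h=(v,e)$, four arrows
\[
\begin{tikzcd}
v\ar[r,shift left,"i_h"]&e\ar[l,shift left,"r_h"]\ar[r,shift right,"q_h"']&h.\ar[l,shift right,"j_h"']
\end{tikzcd}
\]
Paths are composed from right to left. The $G$-algebra $\T$ is the path algebra over $\Q$ modulo the relations expressing $e=v\oplus h$:
\begin{equation}\label{rel}
r_hi_h=1_v,\quad q_hj_h=1_h,\quad r_hj_h=0,\quad q_hi_h=0,\quad i_hr_h+j_hq_h=1_e.
\end{equation}
\end{definition}

\begin{proposition}\label{key}
For both $Y=X_0$ and $Y=H$, base change gives a cofibre sequence
\[
KH^G(Y)\longrightarrow KH^G(\T)\longrightarrow KH^G(\T/I_Y).
\]
\end{proposition}

\begin{proof}
Let $Y=H$. Read the first four relations in \eqref{rel} as rewriting rules from left to right, and the last as $i_hr_h\mapsto1_e-j_hq_h$. Call a path \emph{reduced} if no rule applies to it. Rewriting terminates, because it decreases the pair (length, number of letters $i$ and $r$) lexicographically. The only overlaps of two rules are $rir$, $iri$, $qir$ and $irj$, where all letters carry the same index $h$. Whichever rule is applied first, these reduce to $r$, $i$, $0$ and $0$ respectively. By the diamond lemma \cite[Theorem 1.2]{Ber}, the reduced paths form a basis of $\T$. For $Y=X_0$, interchange the roles of $(i,r)$ and $(j,q)$.

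In either case, each forbidden subpath has length two and its middle point lies outside $Y$. Consequently, \emph{two reduced paths joined at a point of $Y$ form a reduced path.}

The corner $\T_Y$ has as a basis the reduced paths with both ends in $Y$. It is therefore graded by length, with $\Q Y$ in degree zero. Similarly, $I_Y$ has as a basis the reduced paths that meet $Y$. Let $L$ be spanned by the reduced paths that end in $Y$ and do not meet $Y$ earlier. Cutting a path at its first visit to $Y$ shows that $\T\otimes_YL\to I_Y$ is bijective. The group $G$ permutes the reduced paths, so the grading and $L$ are invariant. Now apply Lemmas \ref{loc} and \ref{graded}.
\end{proof}

\section{The \texorpdfstring{$K$}{K}-theory of \texorpdfstring{$G$}{G}}

Let $G$ act on a tree $X$ without inversion and with open stabilizers. Choose an invariant orientation, with endpoint maps $\partial_0,\partial_1\colon X_1\to X_0$. We first prove the formula for $KH$ and then compare $KH$ with $K$.

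\subsection{A pushout square in homotopy \texorpdfstring{$K$}{K}-theory}

\begin{theorem}\label{KH}
For every ring $R\supseteq\Q$, the following square is a pushout.
\begin{equation}\label{square}
\begin{tikzcd}
KH^G(H)\ar[r,"\nu_*"]\ar[d,"\epsilon_*"']&KH^G(X_0)\ar[d]\\
KH^G(X_1)\ar[r]&KH(G)
\end{tikzcd}
\end{equation}
\end{theorem}

\begin{proof}
For $S=X_0,X_1,H$, let $\iota_S\colon KH^G(S)\to KH^G(\T)$ be the base change map.

Modulo $I_{X_0}$, the arrows $i_h,r_h$ vanish and the relations say only that $j_h,q_h$ are mutually inverse. Hence $\T/I_{X_0}=M_\pi$ for the projection $\pi\colon X_1\sqcup H\to X_1$. By Example \ref{morita}, the composite $KH^G(X_1)\to KH^G(\T)\to KH^G(\T/I_{X_0})$ is an equivalence. So the sequence of Proposition \ref{key} for $Y=X_0$ splits, and
\begin{equation}\label{split}
(\iota_{X_0},\iota_{X_1})\colon KH^G(X_0)\oplus KH^G(X_1)\xrightarrow{\ \simeq\ }KH^G(\T).
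\end{equation}

Modulo $I_H$, the relations say only that $i_h,r_h$ are mutually inverse. The quotient is thus the algebra of the free groupoid on the barycentric subdivision of $X$. As $X$ is a tree, this groupoid has exactly one arrow from any object to any other. Hence $\T/I_H=M_\pi$ for $\pi\colon X_0\sqcup X_1\to*$. Proposition \ref{key} for $Y=H$ gives a cofibre sequence
\begin{equation}\label{toep}
KH^G(H)\xrightarrow{\ \iota_H\ }KH^G(\T)\longrightarrow KH(G).
\end{equation}

It remains to identify $\iota_H$. For $h=(v,e)$, right multiplication by $(i_h,j_h)$ is an isomorphism $\T1_e\to\T1_v\oplus\T1_h$. Given $V\in\Rep(G,\Q H)$, tensor it with $1_hV$ and sum over $h$. The result is an equivariant isomorphism
\[
\T\otimes_{X_1}\epsilon_*V\;\cong\;(\T\otimes_{X_0}\nu_*V)\oplus(\T\otimes_HV),
\]
natural in $V$ and $R$. It provides a homotopy $\iota_H\simeq\iota_{X_1}\epsilon_*-\iota_{X_0}\nu_*$. Together with \eqref{split}, this turns \eqref{toep} into
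\[
KH^G(H)\xrightarrow{(-\nu_*,\,\epsilon_*)}KH^G(X_0)\oplus KH^G(X_1)\longrightarrow KH(G).
\]
Modulo $I_H$, the summand $\T\otimes_HV$ vanishes and $i_h$ is a matrix unit, so the isomorphism becomes the identity of the $G$-representation $V$. The nullhomotopy in the last sequence is therefore the one given by the square \eqref{square}.
\end{proof}

\subsection{Regular coefficients}

From now on the stabilizers are compact and $R$ is regular. Then $R[t]$ and $R[t^{\pm1}]$ are regular \cite[Chapter XII]{Bass}. So is $R[Q]$ for a finite group $Q$, since an $R[Q]$-module that is projective over $R$ is projective by averaging. The next lemma is the analogue of Waldhausen's result on regular coherence of generalized free products \cite{Wal}.

\begin{lemma}\label{coherent}
Every finitely presented $V\in\Rep(G)$ is perfect, that is, it has a finite resolution by objects of $\Proj(G)$.
\end{lemma}

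\begin{proof}
A finitely generated smooth representation of a stabilizer $G_x$ is a module over $R[Q]$ for a finite quotient $Q$ of $G_x$. It is therefore perfect, and so is its compact induction to $G$.

Tensoring the augmented cellular chain complex of $X$ with $V$ gives an exact sequence
\[
0\to C_1\xrightarrow{\ \partial\ }C_0\to V\to0,\qquad C_k=\bigoplus_{[x]\in X_k/G}\ind_{G_x}^GV.
\]
Replacing $V$ by its finitely generated $G_x$-subrepresentations exhibits $C_k$ as a directed union of finitely generated perfect subrepresentations $C_k'$. The pairs with $\partial C_1'\subseteq C_0'$ are cofinal, so $V$ is the filtered colimit of the quotients $C_0'/\partial C_1'$. These are perfect because $\partial$ is injective. Being finitely presented, $V$ is a retract of one of them.
\end{proof}

Homotopy invariance follows by the classical argument, which we include; compare \cite{BL20}. For an idempotent complete additive category $\mathcal A$, let $\Nil(\mathcal A)$ be the category of its objects equipped with a nilpotent endomorphism. Let $NK_n(\mathcal A)$ be the cokernel of the split injection $K_n(\mathcal A)\to K_n(\mathcal A[t])$. The fundamental theorem of $K$-theory (see \cite{LS} or \cite[Section 3]{BL20}) contains these two statements.
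\begin{enumerate}
\item[(F1)] For $n\ge0$, the cokernel of $K_n(\mathcal A)\to K_n(\Nil(\mathcal A))$ is $NK_{n+1}(\mathcal A)$.
\item[(F2)] For every integer $n$, the group $K_n(\mathcal A)$ is naturally a direct summand of $K_{n+1}(\mathcal A[s^{\pm1}])$.
\end{enumerate}

\begin{proposition}\label{KisKH}
The maps $K(G)\to KH(G)$ and $K(G_x)\to KH(G_x)$ are equivalences.
\end{proposition}

\begin{proof}
It suffices to treat $G$, since $G_x$ also acts on $X$ with compact open stabilizers. Let $\Proj=\Proj(G)$ and let $\mathcal M$ be the category of finitely presented representations. By Lemma \ref{coherent} and Schanuel's lemma, every map in $\Proj$ has finitely generated kernel. Hence $\mathcal M$ is abelian. In connective $K$-theory we have equivalences
\[
K(\Proj)\xrightarrow{\ \simeq\ }K(\mathcal M)\xrightarrow{\ \simeq\ }K(\Nil(\mathcal M))\xleftarrow{\ \simeq\ }K(\Nil(\Proj)).
\]
The first is the resolution theorem \cite[Section 4]{Qui}. The second is d\'evissage \cite[Section 5]{Qui} for the filtration of $(V,\theta)$ by the kernels of the powers of $\theta$. The third is again the resolution theorem. Indeed, if $\theta^k=0$ and $P\in\Proj$ surjects onto $V$, then $(P[t]/t^k,t)$ surjects onto $(V,\theta)$. Repeating this reaches a projective kernel by Lemma \ref{coherent}.

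Up to idempotent completion, $\Proj[t]$ and $\Proj[s^{\pm1}]$ are the categories $\Proj(G)$ for the regular rings $R[t]$ and $R[s^{\pm1}]$. By (F1), $NK_n(\Proj)=0$ for $n\ge1$ and every regular $R$. By (F2) and descending induction, the same holds for all $n$. Hence $K(G)$ is unchanged when $R$ is replaced by $R[t]$, and therefore when it is replaced by any $R\otimes\Delta^n$.
\end{proof}

\subsection{The formula for \texorpdfstring{$K(G)$}{K(G)}}\label{sec:formula}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{KH} and Proposition \ref{KisKH}, the square \eqref{square} is a pushout with $K$ in place of $KH$. Orient $X$ so that $\partial_ie=v_i$. Then $H=X_1\sqcup X_1$, the map $\epsilon$ is the fold map, and $\nu=(\partial_0,\partial_1)$. The fibre of $\epsilon_*$ is the antidiagonal copy of $K^G(X_1)$. Comparing vertical fibres yields a cofibre sequence
\[
K^G(X_1)\xrightarrow{\ \partial_{0*}-\partial_{1*}\ }K^G(X_0)\longrightarrow K(G).
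\]
Here $K^G(X_1)=K(G_e)$. With one orbit of vertices, the middle term is $K(G_{v_0})$ and we obtain (1). With two orbits, it is $K(G_{v_0})\oplus K(G_{v_1})$ and we obtain (2).

Finally, $K(G_x)$ is the filtered colimit of the spectra $K(R[Q])$ over the finite quotients $Q$ of $G_x$. Regular rings have no negative $K$-groups \cite[Chapter XII]{Bass}. So $K(G)$ is a cofibre of a map of connective spectra and is connective.
\end{proof}

\section{The \texorpdfstring{$K$}{K}-theory of principal series Bernstein blocks}

We now work in the setting of Theorem \ref{B}. After recalling what we need about types, we identify the relevant endomorphism algebras with direct factors of group algebras.

\subsection{Roche's types}\label{sec:types}

Let $W=N(T)/T^0$ be the extended Weyl group. Let $e$ be an edge of the standard apartment fixed by the standard Iwahori subgroup, with vertices $v_0,v_1$. All edges are conjugate, so it suffices to prove Theorem \ref{B} for this one. Let $U^\pm$ be the two root groups, which are trivial for $G=F^\times$.

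The hypothesis on $F$ is that of \cite[Remark 4.14 and Theorem 4.15]{Ro}. It holds in particular in odd residual characteristic, and it enters only through the following statement.

\begin{theorem}[Roche {\cite[Section 3, Theorems 4.15 and 7.7]{Ro}}]
For each smooth character $\psi$ of $T^0$ there are a compact open subgroup $J_\psi\subseteq G_e$ and a character $\rho_\psi$ of $J_\psi$ with these properties.
\begin{enumerate}
\item[\rm(R1)] We have $J_\psi=(J_\psi\cap U^-)\,T^0\,(J_\psi\cap U^+)$. The character $\rho_\psi$ is trivial on the outer factors and equals $\psi$ on $T^0$.
\item[\rm(R2)] The elements of $G$ that intertwine $\rho_\psi$ with itself form the set $J_\psi W_\psi J_\psi$, where $W_\psi$ is the stabilizer of $\psi$ in $W$.
\item[\rm(R3)] The representation $\ind_{J_\psi}^G\rho_\psi$ is a projective generator of the principal series block of $\psi$. This block depends only on the $W$-orbit of $\psi$.
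\end{enumerate}
\end{theorem}

Let $\Xi$ be the $W$-orbit of $\chi$. For a simplex $x$, the spectrum $K(G_x,\rho_\chi)$ of \cite{T} is the $K$-theory of the thick subcategory generated by the inductions to $G_x$ of the conjugates $\rho_\psi^g$, where $\psi\in\Xi$ and $x\subseteq ge$. For $x\in\{e,v_0,v_1\}$ we may take $g=1$: either $G$ is abelian, or these three simplices lie in distinct orbits and then $g\in G_x$. For such $x$ put
\[
E_x=\End_{G_x}\Bigl(\bigoplus_{\psi\in\Xi}\ind_{J_\psi}^{G_x}\rho_\psi\Bigr),\qquad
E=\End_G\Bigl(\bigoplus_{\psi\in\Xi}\ind_{J_\psi}^G\rho_\psi\Bigr).
\]
Then $K(G_x,\rho_\chi)=K(E_x)$, and $K(G,\rho_\chi)=K(E)$ by (R3). Induction corresponds to base change along the inclusions $E_e\subseteq E_{v_i}\subseteq E$.

Let $1_\psi$ be the projection onto the summand indexed by $\psi$, and let $\C^\Xi$ be the span of these idempotents. By Frobenius reciprocity, $1_{\psi'}E1_\psi$ is the space of compactly supported functions $f\colon G\to\C$ with
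\[
f(j'gj)=\rho_{\psi'}(j')f(g)\rho_\psi(j)\qquad(j'\in J_{\psi'},\ j\in J_\psi).
\]
The product is convolution, and $E_x$ consists of the elements supported in $G_x$. By (R2), the algebra $1_\psi E1_\psi$ is spanned by one function with support $J_\psi wJ_\psi$ for each $w\in W_\psi$.

\subsection{The colimit for a block}\label{sec:block}

Suppose first that $G$ is $\mathrm{SL}_2(F)$ or $\mathrm{PGL}_2(F)$. Then $W=\langle s_0\rangle*\langle s_1\rangle$ is infinite dihedral, where $s_i$ is the reflection of the apartment in $v_i$. It acts simply transitively on the edges of the apartment. Each $s_i$ inverts $T^0$, so $\Xi=\{\chi,\chi^{-1}\}$.

The next proposition is a variant of Roche's description of the Hecke algebra \cite{Ro}, combined with the well-known identification of a rank one affine Hecke algebra with $\C[W]$. We prove it by the usual support argument, since we need compatibility with the subalgebras $E_x$.

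\begin{proposition}\label{hecke}
There is an isomorphism $\C^\Xi\rtimes W\to E$ that carries $\C^\Xi\rtimes W_x$ onto $E_x$ for $x=e,v_0,v_1$.
\end{proposition}

\begin{proof}
\emph{Supports.} For $w\in W$, let $G(w)$ be the set of $g\in G$ such that $ge$ and $we$ lie on the same side of $e$ and at the same distance from it, measured between midpoints. These sets are disjoint and invariant under $G_e$ on both sides. Moreover $G(1)=G_e$ and $G(s_i)=G_{v_i}\setminus G_e$. If $w=s_{i_1}\cdots s_{i_n}$ is reduced and $g_k\in G(s_{i_k})$, then $e,g_1e,g_1g_2e,\dots$ is a path without backtracking. Hence
\begin{equation}\label{supp}
G(s_{i_1})\cdots G(s_{i_n})\subseteq G(w).
\end{equation}

\emph{Generators.} Let $n_i\in N(T)$ represent $s_i$. Conjugation by $n_i$ interchanges $U^+$ and $U^-$ and inverts $T^0$. The factorization in (R1) also holds in the opposite order, as one sees by taking inverses, and factorizations in $U^+TU^-$ are unique. Therefore $\rho_{\psi^{-1}}(n_ijn_i^{-1})=\rho_\psi(j)$ whenever both sides are defined. So there is a function $f_{i,\psi}\in1_{\psi^{-1}}E1_\psi$ with support $J_{\psi^{-1}}n_iJ_\psi\subseteq G(s_i)$. Put $f_i=\sum_{\psi\in\Xi}f_{i,\psi}$, so that $f_i1_\psi=1_{\psi^{-1}}f_i$.

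The value of $f_i^21_\psi$ at the identity is $\int f_{i,\psi^{-1}}(g^{-1})f_{i,\psi}(g)\,dg$. Since $n_i^{-1}\in n_iT^0$, the integrand is a non-zero constant on $J_{\psi^{-1}}n_iJ_\psi$. This value is thus non-zero. As $f_i^21_\psi$ is supported in $G_{v_i}$, property (R2) gives
\[
f_i^2=c_i+d_if_i,\qquad c_i\in\C^\times,\quad d_i\in\C,
\]
with $d_i=0$ if $\chi\ne\chi^{-1}$. In that case the scalar $c_i$ is the same for both $\psi$, because $f_i^2$ commutes with $f_i$. In particular, $f_i$ is always invertible.

\emph{A basis.} For a reduced word $w=s_{i_1}\cdots s_{i_n}$ put $f_w=f_{i_1}\cdots f_{i_n}$. The element $f_w1_\psi\in1_{w\psi}E1_\psi$ is non-zero because $f_w$ is invertible, and it is supported in $G(w)$ by \eqref{supp}. These elements are therefore linearly independent. For $w\in W_\psi$, the only intertwining double coset in $G(w)$ is $J_\psi wJ_\psi$. So the $f_w1_\psi$ with $w\in W_\psi$ span $1_\psi E1_\psi$. If $\psi\ne\psi^{-1}$, then $1_{\psi^{-1}}E1_\psi=f_0\,1_\psi E1_\psi$, and $f_0f_w$ is a scalar multiple of $f_{s_0w}$. Hence the $f_w1_\psi$ form a basis of $E$. By their supports, those with $w\in W_x$ form a basis of $E_x$.

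\emph{The isomorphism.} The square of $f_i-d_i/2$ is the scalar $c_i+d_i^2/4$. This is clearly non-zero if $\chi\ne\chi^{-1}$. If $\chi=\chi^{-1}$, it is non-zero because $E_{v_i}$ is a two-dimensional semisimple algebra and so has no non-zero nilpotent elements. Choose $b_i\in\C^\times$ such that $\sigma_i=b_i^{-1}(f_i-d_i/2)$ is an involution. Then $\sigma_i1_\psi=1_{\psi^{-1}}\sigma_i$, so $s_i\mapsto\sigma_i$ defines a homomorphism $\C^\Xi\rtimes W\to E$.

It sends $b_is_i+d_i/2$ to $f_i$. The product of the elements $b_is_i+d_i/2$ along a reduced word $w$ is a non-zero multiple of $w$ plus shorter terms. These products, multiplied by the $1_\psi$, therefore form a basis of $\C^\Xi\rtimes W$, and it maps to the basis $(f_w1_\psi)$ of $E$. The same holds for $W_x$ and $E_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G$ be $\mathrm{SL}_2(F)$ or $\mathrm{PGL}_2(F)$, so that there are two orbits of vertices. Let $\Gamma=C_3\rtimes W\cong S_3*_{C_3}S_3$, where each $s_i$ inverts the cyclic group $C_3$. This discrete group acts on the apartment through $W$, with finite stabilizers $\Gamma_x=C_3\rtimes W_x$. By Theorem \ref{A}, the spectrum $K(\C[\Gamma])$ is the pushout of
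\[
K(\C[\Gamma_{v_0}])\longleftarrow K(\C[\Gamma_e])\longrightarrow K(\C[\Gamma_{v_1}]).
\]
The reflections fix the trivial character of $C_3$ and interchange the other two. Hence
\[
\C[\Gamma]=\C[W]\times(\C^2\rtimes W),\qquad\C[\Gamma_x]=\C[W_x]\times(\C^2\rtimes W_x),
\]
compatibly with the inclusions. The anti-involution $\gamma\mapsto\gamma^{-1}$ preserves the factors, so left and right modules need not be distinguished. By Proposition \ref{hecke}, the square formed by $E_e,E_{v_0},E_{v_1},E$ is isomorphic to the square of first factors if $\chi=\chi^{-1}$, and to the square of second factors otherwise. Its $K$-theory is a direct summand of a pushout square, and so it is a pushout square.

For $G=F^\times$ there is one orbit of vertices, and $G_x=J_\chi=T^0$ for all $x$. All categories and functors in Theorem \ref{A}(1) decompose according to the characters of the central subgroup $T^0$. The summand belonging to $\chi$ is the required cofibre sequence.

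In every case the algebras $E_x$ are finite-dimensional and semisimple. Their $K$-theory is connective, and hence so is $K(G,\rho_\chi)$.
\end{proof}

\begin{thebibliography}{BGT13}

\bibitem[Bas68]{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[BD26]{BD} U.~Bunke and B.~D\"unzinger, Motivic Dirac and dual Dirac maps for groups acting on trees, arXiv:2612.41047.

\bibitem[Ber78]{Ber} G.~Bergman, The diamond lemma for ring theory, \emph{Adv. Math.} 29 (1978), 178--218.

\bibitem[BGT13]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, A universal characterization of higher algebraic $K$-theory, \emph{Geom. Topol.} 17 (2013), 733--838.

\bibitem[BL06]{BL06} A.~Bartels and W.~L\"uck, Isomorphism conjecture for homotopy $K$-theory and groups acting on trees, \emph{J. Pure Appl. Algebra} 205 (2006), 660--696.

\bibitem[BL20]{BL20} A.~Bartels and W.~L\"uck, Vanishing of Nil-terms and negative $K$-theory for additive categories, arXiv:2002.03412.

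\bibitem[BL23]{BL23} A.~Bartels and W.~L\"uck, Algebraic $K$-theory of reductive $p$-adic groups, arXiv preprint, 2023.

\bibitem[BuL21]{BuL} R.~Burklund and I.~Levy, On the $K$-theory of regular coconnective rings, arXiv:2112.14723.

\bibitem[CT07]{CT} G.~Corti\~nas and A.~Thom, Bivariant algebraic $K$-theory, \emph{J. Reine Angew. Math.} 610 (2007), 71--123.

\bibitem[LS16]{LS} W.~L\"uck and W.~Steimle, A twisted Bass--Heller--Swan decomposition for the algebraic $K$-theory of additive categories, \emph{Forum Math.} 28 (2016), 129--174.

\bibitem[LT23]{LT} M.~Land and G.~Tamme, On the $K$-theory of pushouts, arXiv:2304.12812.

\bibitem[Nee92]{Nee} A.~Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 25 (1992), 547--566.

\bibitem[Nic26]{Nico} V.~Nico, Algebraic bivariant $K$-theory for groups acting on trees, arXiv:2612.18972.

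\bibitem[Pim86]{Pim} M.~Pimsner, $KK$-groups of crossed products by groups acting on trees, \emph{Invent. Math.} 86 (1986), 603--634.

\bibitem[Qui73]{Qui} D.~Quillen, Higher algebraic $K$-theory I, \emph{Lecture Notes in Math.} 341 (1973), 85--147.

\bibitem[Roc98]{Ro} A.~Roche, Types and Hecke algebras for principal series representations of split reductive $p$-adic groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 31 (1998), 361--413.

\bibitem[T\"on24]{T} M.~T\"onies, $K$-theory of rank one reductive $p$-adic groups and Bernstein blocks, arXiv:2407.14929.

\bibitem[Wal78]{Wal} F.~Waldhausen, Algebraic $K$-theory of generalized free products, \emph{Ann. of Math.} 108 (1978), 135--256.

\bibitem[Wei89]{Wei} C.~Weibel, Homotopy algebraic $K$-theory, \emph{Contemp. Math.} 83 (1989), 461--488.

\end{thebibliography}
\end{document}
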